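\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\proofend}{\hspace*{\fill}\mbox{$\Box$}\medskip}

\def\Ex{\mathbb{E}}
\def\Var{{\rm Var}}
\def\diam{{\rm diam}}
\def\esc{{\rm esc}}
\def\cald{{\cal D}}
\def\cm{{\cal C}_{\rm max}}
\def\ue{u_{\rm end}}
\def\e{\epsilon}
\def\z{\zeta}
\def\d{\delta}
\def\D{\Delta}
\def\La{\Lambda}
\def\ph{\varphi}
\def\om{\omega}

\title{The diameter of a random graph with a given degree sequence, below, inside and above the scaling window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the diameter of a random graph with a given degree sequence $\cald$ throughout its phase transition. We assume only that the degrees have bounded second moment and that a positive proportion of them equal one. Iterating the generating function of $\cald$ defines a number $T=T(\cald)$. We prove that the diameter always has order $T$, and that it is $(2+o(1))T$ on both sides of the scaling window. In terms of the usual parameters $Q,R$, the diameter inside the window has order $n^{1/3}R^{-2/3}$ under the conditions of Hatami and Molloy. For light-tailed degrees it is asymptotic to $|Q|^{-1}\ln(|Q|^3n)$ just below the window and to $3Q^{-1}\ln(Q^3n)$ just above it. For a power law with exponent $\tau\in(3,4)$, each 3 in these formulas becomes $\frac{\tau-1}{\tau-3}$.
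\end{abstract}

\section{Introduction}

The phase transition of $G_{n,p}$ is usually described through component sizes, but it is just as visible in the distances. Define the {\em diameter} of a graph to be the greatest distance between two vertices of the same component, and let $p=(1+\e)/n$ with $\e\to0$. {\L}uczak \cite{tl} showed that below the scaling window the diameter is w.h.p.\footnote{With high probability, i.e.\ with probability tending to 1.} $(1+o(1))|\e|^{-1}\ln(|\e|^3n)$. Inside the window it has order $n^{1/3}$, as shown by Nachmias and Peres \cite{np}. The range above the window was the last to be settled. Riordan and Wormald \cite{rw} and Ding, Kim, Lubetzky and Peres \cite{dklp} proved that there the diameter is $(3+o(1))\e^{-1}\ln(\e^3n)$.

For a random graph with a given degree sequence, Molloy and Reed \cite{mr} located the threshold at $Q=0$. Hatami and Molloy \cite{hm} showed that, under a bound on the maximum degree, the scaling window is $|Q|=O(n^{-1/3}R^{2/3})$. (The parameters $Q,R$ are defined below.) Much has since been learned about component sizes near this threshold. The diameter is less well understood. It is known for sequences that stay away from the threshold, and inside the window for some special families. We are not aware of any result that determines it between these two ranges, even for bounded degrees.

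In this paper we give one formula that covers all of these ranges. It needs no convergence of the degree distribution, no third moment, and no separate bound on the maximum degree. In short, the diameter is twice the sum of two times. The first is the time needed to strip the graph down to its 2-core. The second is the time needed for a ball in the 2-core to grow until it is likely to meet another such ball.

\subsection{The main results}

Let $\cald=(d_v)$ be the degree sequence of some graph on $n$ vertices, and let $G$ be uniformly random among the graphs with this degree sequence. We write $n_i$ for the number of vertices of degree $i$, $\D$ for the maximum degree, $\ell=\sum_vd_v$, and $\cm$ for the largest component. As in \cite{hm},
\[Q:=\frac1\ell\sum_vd_v(d_v-2),\qquad R:=\frac1\ell\sum_vd_v(d_v-2)^2.\]
Our assumptions are as follows.

\medskip
\noindent{\bf Condition A:} {\em For some constant $0<\z<1$,
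\begin{enumerate}
\item[(a)] $n_0=0$;
\item[(b)] $n_1\ge\z n$;
\item[(c)] $\sum_vd_v^2\le n/\z$.
\end{enumerate}}

Part (a) is only a normalization. If $Q=o(1)$ then (c) is automatic, and (b) just says that $n_2/n$ is bounded away from 1. So Condition A holds for every near-critical sequence that is not almost 2-regular. For $0\le u\le1$, define
\[\ph(u):=1-\sum_v\frac{d_v}{\ell}(1-u)^{d_v-1},\qquad \psi(u):=u-\ph(u).\]
The function $\ph$ is nondecreasing and concave, with $\ph(0)=0$ and $\ph'(0)=1+Q$. Let $\rho\in[0,1)$ be the largest zero of $\psi$, so that $\rho>0$ iff $Q>0$. Let $\sigma$ be the unique solution in $(\rho,1]$ of $\ell\sigma\psi(\sigma)=1$. We set
\[K:=\ell\rho^2\psi'(\rho),\qquad W:=1/\psi'(\sigma),\qquad T:=T_1+T_2,\]
where
\begin{itemize}
\item $T_1$ is the number of iterations of $\ph$ needed to bring $1$ down to at most $\sigma$;
\item $T_2$ is the number of iterations of $\ph$ needed to bring $\rho/\sqrt K$ up to at least $\rho/2$, with $T_2:=0$ if $K\le4$.
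\end{itemize}

These quantities have simple meanings. Delete all the leaves of $G$, and repeat. After $h$ rounds we expect $\ell u_h\psi(u_h)$ leaves, where $u_0=1$ and $u_{h+1}=\ph(u_h)$. So $T_1$ predicts the number of rounds. Near the end, it takes about $W$ rounds to halve the number of leaves. The vertices of degree at least three in the 2-core have total degree about $K$, and $T_2$ predicts the radius at which a ball in the 2-core has $\sqrt K$ outgoing edges. We always have $1\le W=O(T)$.

\begin{theorem}\label{t1}
For any $\e,\z>0$ there exist $B$ and $N$ such that, if $n\ge N$ and $\cald$ satisfies Condition A, then
\begin{enumerate}
\item[(a)] $\Pr[\,|\diam(G)-2T|>\e T+BW\,]\le\e$;
\item[(b)] $\Pr[\,T/B\le\diam(G)\le BT\,]\ge1-\e$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t2}
For any $\e,\z>0$ there exists $K_0$ such that, if $\cald$ satisfies Condition A and $K\ge K_0$, then the following holds with probability at least $1-\e$. Exactly one component of $G$ has more than one cycle, and both its diameter and $\diam(G)$ lie between $(2-\e)T$ and $(2+\e)T$.
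\end{theorem}

In the two corollaries below, $n\to\infty$ and Condition A holds with $\z$ fixed. We write $Y=\Theta_p(y)$ if $Y/y$ and $y/Y$ are both bounded in probability.

\begin{corollary}\label{c1}
Let $\lambda:=|Q|n^{1/3}R^{-2/3}$.
\begin{enumerate}
\item[(a)] If $\lambda\to\infty$ and $Q\ge-\frac12$, then w.h.p.\ $\diam(G)=(2+o(1))T$.
\item[(b)] If $\lambda=O(1)$ and $\D\le n^{1/3}R^{1/3}/\ln n$, then $\diam(G)$ and $\diam(\cm)$ are both $\Theta_p(n^{1/3}R^{-2/3})$.
\end{enumerate}
\end{corollary}

So in the setting of \cite{hm}, the diameter of the largest critical component is the reciprocal of the width of the window.

We say that $\cald$ has {\em exponent} $\tau=4$ if the cube of the degree of a random vertex is uniformly integrable. We say that it has exponent $\tau\in(3,4)$ if the number of vertices of degree at least $k$ is $O(nk^{1-\tau})$ for all $k$, and is $(c+o(1))nk^{1-\tau}$ whenever $1\ll k\ll n^{1/(\tau-1)}$, for some constant $c>0$.

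\begin{corollary}\label{c2}
Suppose that $Q\to0$ and that $\cald$ has exponent $\tau\in(3,4]$. Let $\alpha:=\frac{\tau-1}{\tau-3}$.
\begin{enumerate}
\item[(a)] If $|Q|^\alpha n=O(1)$, then $\diam(G)=\Theta_p(n^{1/\alpha})$.
\item[(b)] If $|Q|^\alpha n\to\infty$ and $Q<0$, then w.h.p.\ $\diam(G)=(1+o(1))|Q|^{-1}\ln(|Q|^\alpha n)$.
\item[(c)] If $|Q|^\alpha n\to\infty$ and $Q>0$, then w.h.p.\ $\diam(G)=(\alpha+o(1))Q^{-1}\ln(Q^\alpha n)$.
\end{enumerate}
\end{corollary}

We analyze the removal of leaves using the continuous-time process that Janson and Luczak \cite{jl} introduced for the $k$-core. Our main estimate is that the number of leaves stays concentrated on its own scale, however large the degrees are, until only a bounded number of leaves remain or the 2-core is nearly reached. When $K$ is large we must also measure distances in the 2-core. As in \cite{dklp}, we treat the hanging trees and the 2-core separately. As in \cite{bv,fr,rw}, we grow two balls until they meet. The rate of growth may change from one scale to the next, and we follow it with exponential supermartingales.

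\subsection{The role of $\D$}

The theorems place no bound on $\D$ beyond Condition A, but Corollary \ref{c1}(b) needs one. Its factor $1/\ln n$ cannot be replaced by anything asymptotically larger.

To see this, let $1\le k=o(\ln^3n)$ and $y=\lfloor\sqrt{n/(2k)}\rfloor$. Take $k$ vertices of degree $y$ and $ky(y-2)$ vertices of degree 1, and give the rest degree 2. Then $Q=0$ and $R\asymp y$. Hence $\D\asymp k^{-1/3}n^{1/3}R^{1/3}$ and $n^{1/3}R^{-2/3}\asymp k^{1/3}$. We have $\ph(u)=(\frac23+o(1))u+O(1/y)$, and $\psi(u)\asymp Ru^2$ for $u\le1/y$. It follows that $W\asymp k^{1/3}$ and $T=(1+o(1))\ln y/\ln\frac32$. By Theorem \ref{t1}(a), w.h.p.
\[\diam(G)=(1+o(1))\frac{\ln n}{\ln(3/2)}\gg n^{1/3}R^{-2/3}.\]
Thus the diameter can be concentrated even at the centre of the window. In particular, $Q$ and $R$ alone do not predict it.

\subsection{Related Work}

Component sizes near the threshold were studied by Riordan \cite{or}, by van der Hofstad, Janson and Luczak \cite{hjl}, and by Coulson and Perarnau \cite{cp}, among others. Joos, Perarnau, Rautenbach and Reed \cite{jprr} characterized the degree sequences that have a giant component. Addario-Berry, Reed and Yap \cite{ary} recently bounded the diameter and mixing time of that giant component.

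Fernholz and Ramachandran \cite{fr} found the diameter when the degrees converge to a fixed distribution away from the threshold. In the supercritical case with $n_1\ge\z n$, their formula is
\[\left(\frac{2}{|\ln\ph'(\rho)|}+\frac1{\ln(1+Q)}+o(1)\right)\ln n,\]
and its two terms are our $2T_1$ and $2T_2$. For $G_{n,p}$, the papers \cite{tl,rw} also obtain lower order terms, which we do not.

Inside the window, metric scaling limits of the components are known for $G_{n,p}$ \cite{abg}, for degree sequences with convergent third moment \cite{bs}, and for power laws \cite{bdhs,cg}. For the sequences they cover, these limits say more than Corollary \ref{c2}(a). Blanc-Renaudie \cite{br} treats a single component with given degrees and surplus. In the limit theorems of Broutin, Duquesne and Wang \cite{bdw} for multiplicative graphs, compactness is governed by an integral $\int du/\psi(u)$, and $T_1$ is a discrete analogue of it. The number of rounds needed to reach the $k$-core of a random hypergraph near its threshold was studied by Gao and Molloy \cite{gm}.

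\section{Preliminaries}

We assume Condition A throughout. Unless stated otherwise, implicit constants and the constants $c,C>0$ depend only on $\z$. Note that $n\le\ell\le n/\z$, that $n_1/\ell\ge\z^2$, and that $Q=O(1)$.

\subsection{Some Observations}

Give each vertex $v$ a set of $d_v$ {\em copies}, and give each copy an independent uniform {\em label} in $(0,1)$. Let $k_v(u)$ be the number of copies of $v$ with label less than $u$. We write $(k)_j=k(k-1)\cdots(k-j+1)$.

\begin{lemma}\label{lthin}
Let $j\in\{2,3\}$. Let $w(k)$ vanish for $k<j$, have increments in $[0,3]$, and be such that $w(k)/(k)_j$ is nonincreasing for $k\ge j$. Set $S(u)=\sum_vw(k_v(u))$ and $m(u)=\Ex S(u)$. Then $m(u)$ is nondecreasing, $m(u)/u^3$ is nonincreasing, and $\Var\,S(u)\le9m(u)$.
\end{lemma}

\begin{proof}
By independence it suffices to consider one vertex, of degree $d\ge j$. With $\hat w(k)=w(k)/(k)_j$ we have $m(u)=(d)_ju^j\,\Ex\hat w(j+{\rm Bin}(d-j,u))$. This gives the monotonicity of $m(u)/u^3$, and so $um'(u)\le3m(u)$. Let $I=w(Y+1)-w(Y)$, where $Y\sim{\rm Bin}(d-1,u)$. Then $m'(u)=d\,\Ex I\ge0$. The Efron--Stein inequality gives $\Var\,S(u)\le du\,\Ex I^2\le3um'(u)$.
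\end{proof}

We use the lemma for three sums. The sums $H(u)$ and $F(u)$ have weights $k{\bf 1}_{k\ge2}$ and $k{\bf 1}_{k\ge3}$. For $0<x\le\frac12$, the sum $S_x(u)$ has weight
\[w_x(k):=k(1-x)\left(1-(1-x)^{k-2}\right){\bf 1}_{k\ge3}.\]
Direct calculation gives
\[\Ex H(u)=\ell u\ph(u),\qquad \Ex S_x(u)=\ell u\big(\ph(ux)-x\ph(u)\big),\]
\[f(u):=\Ex F(u)=\ell u\big(u\psi'(u)-\psi(u)\big).\]
Define also
\[g(u):=\ell u\psi(u),\qquad Z(u):=2\max(g(u),0)+f(u).\]
Thus $g(1)=n_1$, $g(\sigma)=1$ and $f(\rho)=K$. We have
\begin{equation}\label{eid}
\big(g(u)/u^2\big)'=f(u)/u^3,\qquad f(u)+g(u)=\ell u^2\psi'(u).
\end{equation}
For $u\ge\rho$, convexity gives $0\le\psi(u)/u\le\psi'(u)\le1$, and so
\begin{equation}\label{eZ}
\ell u^2\psi'(u)\le Z(u)=ug'(u)\le2\ell u^2\psi'(u)\le2\ell u^2.
\end{equation}
For $a>\rho$ let $h(a):=\min\{h:u_h\le a\}$, so that $T_1=h(\sigma)$. Let $c_0:=\z^2/2$. If $\rho>0$, let
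\[\beta:=\psi'(\rho),\qquad\chi(x):=\ph(\rho x)/\rho-x.\]

\begin{lemma}\label{lobs}
For $n$ sufficiently large:
\begin{enumerate}
\item[(a)] If $0<u\le v\le1$ then $(v/u)Z(u)\le Z(v)\le3(v/u)^3Z(u)$. If $u\ge2\rho$ then $f(u)\le2g(u)$.
\item[(b)] We have $\rho\le1-2c_0$ and $g(1-c_0)\ge c\ell$. If $\rho<a\le1-c_0$ then $h(a)\ge c/\psi'(a)$. In particular, $W=O(T)$.
\item[(c)] If $\rho>0$ then $\beta\le1-c$, and $\beta x(1-x)\le\chi(x)\le Qx$ for $0<x\le\frac12$. If $K>4$ then $1/(9\beta)\le W\le1/\beta$ and $T_2=O(W\ln K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Part (a).} Both $f(u)/u$ and $g(u)/u^2$ are nondecreasing, which gives the lower bound. Since $f(u)/u^3$ is nonincreasing, integrating (\ref{eid}) gives $g(v)\le(v/u)^2g(u)+(v/u)^3f(u)$. This gives the upper bound. Integrating (\ref{eid}) from $u/2$ to $u$ gives the last claim.

\noindent{\bf Part (b).} We have $\rho\le\ph(1)=1-n_1/\ell$, and $\psi(1-c_0)\ge\psi(1)-c_0\ge c_0$. Let $a'=\min(2a,1)$, so that $a'-a\ge c_0a$. As $\ph$ is monotone, $h(a)$ is at least the number of iterations needed to go from $a'$ to $a$. By (a) and (\ref{eZ}), each of these moves at most $\psi(a')\le Z(a')/(2\ell a)\le24a\psi'(a)$.

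\noindent{\bf Part (c).} Let $\xi$ equal $d_v-1$ with probability $d_v/\ell$, and let $\nu=\Ex\xi=1+Q$. Then
\[1=\frac{\ph(\rho)}{\rho}=\Ex\,\frac{1-(1-\rho)^\xi}{\rho}\le\Ex[\xi;\,\xi\rho\le2\nu]+\frac12.\]
Hence $1-\beta=\Ex[\xi(1-\rho)^{\xi-1}]\ge\frac12(1-\rho)^{2\nu/\rho}\ge c$.

Next, $\chi(x)=\Ex S_x(\rho)/(\ell\rho^2)$, and $w_x(k)\ge kx(1-x)$ for $k\ge3$. This gives the lower bound on $\chi$. The upper bound follows from concavity.

If $K>4$ then $\sigma\le2\rho$ by (a). So (\ref{eid}) gives $\beta\le\psi'(\sigma)\le(8K+1)/(\ell\rho^2)\le9\beta$. Finally, $\ph(u)\ge(1+\beta/2)u$ for $u\le\rho/2$, which bounds $T_2$.
\end{proof}

\subsection{The Random Model}

We work with the configuration model \cite{bb}: pair the $\ell$ copies uniformly at random and regard each pair as an edge. Conditional on being simple, the resulting multigraph is distributed as $G$. Janson \cite{sj} proved that if $\ell\to\infty$ and $\sum_vd_v^2=O(\ell)$, then the probability of being simple is bounded away from zero. So it suffices to prove Theorems \ref{t1} and \ref{t2} for the multigraph, which we also call $G$.

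\begin{proposition}\label{ppair}
In a uniform pairing of $A$ copies, the number of pairs inside a fixed set of $H$ copies has mean $\frac{H(H-1)}{2(A-1)}$, and its variance is at most its mean.
\end{proposition}

\begin{proof}
For $H\ge4$ the second factorial moment is $\frac{(H)_4}{4(A-1)(A-3)}$, which is at most the square of the mean. For $H<4$ it is zero.
\end{proof}

\subsection{The Stripping Process}\label{sstrip}

We use the labels to build the pairing. Initially every copy is {\em alive} and a threshold $u$ equals 1. A live copy is {\em light} if it is the only live copy of its vertex. While there is a light copy, we carry out the following step.
\begin{enumerate}
\item Select the copy that has been light for the longest time, breaking ties by a fixed rule.
\item Lower $u$ until it reaches the label of a live copy other than the selected one. Pair these two copies, and declare both dead.
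\end{enumerate}
When no light copy is left, we let $\ue$ be the current threshold and pair the live copies uniformly at random.

Given the past, the labels of the live copies are independent and uniform on $(0,u)$. So each partner is uniformly chosen. Thus the whole pairing is uniform, and after any step the live copies form a uniform configuration, conditional on the past. We call this configuration the {\em remaining graph}. At the end it is the 2-core of $G$. A vertex of degree at least three in it is a {\em branch vertex}.

For $u\ge\ue$, let $A(u)$ and $X(u)$ be the numbers of live and light copies at threshold $u$, after any step that ends at $u$. A copy dies only when it is light or when the threshold reaches its label. So a vertex with $k_v(u)\ge2$ has exactly $k_v(u)$ live copies, and every other vertex has at most one. Hence $H(u)=A(u)-X(u)$, and $F(u)$ is the total degree of the branch vertices.

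The initial light copies have {\em depth} 0. If a step selects a copy of depth $j$ and creates a light copy, then the new one has depth $j+1$. Copies are selected in order of depth. {\em Round} $j$ consists of the steps that select a copy of depth $j-1$. Let $\theta_j,A_j,X_j$ be the values of $u,A,X$ after round $j$, with $\theta_0=1$. Define
\[\hat h(a):=\min\{j:\theta_j\le a\}.\]
Suppose that round $j+1$ pairs $P$ of the $X_j$ light copies with each other. Then $A_j-A_{j+1}=2X_j-P$ and $X_{j+1}\le X_j-P$. Therefore
\begin{equation}\label{eround}
X_j+X_{j+1}\le A_j-A_{j+1}\le2X_j.
\end{equation}

The edges exposed so far form some finished tree components, together with a tree hanging from each vertex of the remaining graph. The tree at a light copy of depth $j$ has height exactly $j$. After round $j$, every hanging tree has height at most $j$, and every finished component has diameter at most $2j$. So
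\begin{equation}\label{eup}
\diam(G)\le2j+A_j/2.
\end{equation}
Conversely, suppose that two light copies of depth at least $j$ are at a finite distance $t$ in the remaining graph. Then their component of $G$ has diameter at least $2j+t$.

\section{Concentration of $A$, $F$, $H$ and $X$}

Part (c) of the next lemma is the central estimate. The errors in $A$ and $H$ can be far larger than their difference $X$, so we have to study $X$ directly.

\begin{lemma}\label{lconc}
For $\om$ sufficiently large, the following hold with probability $1-O(\om^{-1/4})$.
\begin{enumerate}
\item[(a)] $|S(u)-\Ex S(u)|\le(\Ex S(u)+\om)^{4/5}$ for $S\in\{F,H\}$ and all $u$.
\item[(b)] $|A(u)-\ell u^2|\le(\ell u^2+\om)^{4/5}$ for all $u\ge\ue$.
\item[(c)] $|X(u)-g(u)|\le Z(u)^{4/5}$ for all $u\ge\ue$ with $Z(u)\ge\om$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Part (a).} Consider the points $u$ at which $\Ex S(u)=i^4$ for an integer $i$. By Lemma \ref{lthin}, the deviation at such a point exceeds $(i^4+\om)^{3/4}$ with probability at most $9i^4/(i^4+\om)^{3/2}$. These probabilities sum to $O(\om^{-1/4})$. Since $S$ is monotone and $S(0),S(1)$ are deterministic, the claim follows for all $u$.

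\noindent{\bf Part (b).} Measure time by $\ln(1/u)$. Then each of the $A-1$ unselected live copies becomes the partner at rate 1, and each such event lowers $A$ by 2. So $(A(u)-1)/u^2$, frozen at $\ue$, is a martingale as $u$ decreases. It starts at $\ell-1$. Since $A\ge0$ at the end, this gives $\Ex[A(s)-1;\,s>\ue]\le\ell s^2+1$. So the variance of the martingale at $u$ is at most
\[\int_u^14(\ell s^2+1)s^{-5}\,ds=O(\ell/u^2)\qquad\mbox{if }\ell u^2\ge1.\]
By Doob's inequality, the maximum of $|A(v)-\ell v^2|$ over $v\in[u,2u]\cap[\ue,1]$ has expectation $O(\sqrt\ell\,u)$. We apply Markov's inequality for $u=2^i/\sqrt\ell$, $i\ge0$, with the bound $\frac12(\ell u^2+\om)^{4/5}$. The failure probabilities sum to $O(\om^{-3/10})$. For $v<1/\sqrt\ell$ we use the monotonicity of $A$.

\noindent{\bf Part (c).} A step leaves $X$ unchanged if the partner lies on a vertex of degree two. It lowers $X$ by 1 if the partner lies on a branch vertex, and by 2 if the partner is light. The last two events have rates $F$ and $X-1$. Hence
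\[M_X(u):=\frac{X(u)-1}{u^2}-(n_1-1)+\int_u^1\frac{F(s)}{s^3}\,ds\]
is a martingale up to $\ue$. By (\ref{eid}), $g(u)/u^2=n_1-\int_u^1f(s)s^{-3}ds$. So for $v\ge\max(u,\ue)$,
\begin{equation}\label{eX}
\frac{|X(v)-g(v)|}{v^2}\le\frac1{u^2}+\int_u^1\frac{|F(s)-f(s)|}{s^3}\,ds+|M_X(v)|.
\end{equation}
By Lemma \ref{lthin}, $\Ex|F(s)-f(s)|\le3\sqrt{f(u)}\,(s/u)^{3/2}$. So the integral has expectation at most $6\sqrt{f(u)}/u^2$.

Let $u'$ be the first threshold at which $X\ge2Z$, or 0 if there is none. Freeze $M_X$ at $\max(\ue,u')$. By Lemma \ref{lobs}(a),
\[\Ex M_X(u)^2\le\int_u^1\big(f(s)+8Z(s)\big)s^{-5}\,ds\le27Z(u)/u^4.\]
Thus if $Z(u)\ge1$, the maximum of $|X(v)-g(v)|$ over $v\in[u,2u]$, up to the freezing time, has expectation $O(\sqrt{Z(u)})$.

We may assume that $Z(u^*)=\om$ for some $u^*$. Apply Markov's inequality for $u=2^iu^*$. Since $Z(2^iu^*)\ge2^i\om$, with probability $1-O(\om^{-3/10})$ the bound in (c) holds for all $v\ge\max(u^*,\ue,u')$. That bound implies $X(v)<2Z(v)$. So $u'$ is not in this range, and (c) follows.
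\end{proof}

\section{The number of rounds}

We now show that the rounds of the stripping process keep pace with the iteration of $\ph$.

\begin{lemma}\label{lrounds}
For any $\d,\kappa>0$ and all $\om\ge\om_0(\d,\kappa,\z)$ the following holds. Suppose that $\rho<a\le1-c_0$, $Z(a)\ge\om$ and $g(a)\ge\kappa Z(a)$. Then with probability at least $1-\d$, the conclusions of Lemma \ref{lconc} hold, $\ue<a$, $X(u)\ge\kappa Z(u)/48$ for all $u\ge a$, and
\[|\hat h(a)-h(a)|\le\d h(a)+2.\]
\end{lemma}

\begin{proof}
Here implicit constants may depend on $\kappa$. Choose $\eta$ small in terms of $\d,\kappa,\z$, and then $\om$ large in terms of $\eta$. Assume the conclusions of Lemma \ref{lconc}.

Lemma \ref{lobs}(a), applied separately for $u\le2a$ and $u\ge2a$, gives $g(u)\ge\kappa Z(u)/24$ on $[a,1]$. So $X(u)=(1+O(\eta))g(u)>0$ for $u\ge\max(a,\ue)$. This proves that $\ue<a$, and gives the bound on $X$. Since $ug'=2g+f$, we also have
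\begin{equation}\label{elip}
g(u')=(1+O(\eta))g(u)\quad\mbox{whenever }u\ge a\mbox{ and }u'=(1+O(\eta))u.
\end{equation}
The ratio $q(u):=\psi(u)/u=g(u)/(\ell u^2)$ is nondecreasing, and $q(1)>\eta$. Let $b$ be the largest $u\in[a,1]$ with $q(u)\le\eta$, or $b=a$ if there is none. By (\ref{eZ}), $\ell b^2\ge\om/2$.

\medskip\noindent{\em Rounds starting above $b$.} Suppose that $\theta_j>b$. Put $y_j=\ell\ph(\theta_j)^2$ and $H_j=A_j-X_j$. Note that $y_j\le\ell\theta_j\ph(\theta_j)\le\ell\theta_j^2$. We apply Lemma \ref{lconc}(a,b), according to whether or not $\ell\theta_j\ph(\theta_j)\ge\om$. In both cases,
\[H_j^2/A_j=y_j+O\big((y_j+\om)^{4/5}\big).\]
Now $A_{j+1}$ is twice the number of pairs among the $H_j$ copies that are not light. By Proposition \ref{ppair}, it obeys the same estimate, except with conditional probability $O((y_j+\om)^{-3/5})$. In that case Lemma \ref{lconc}(b) gives $\ell\theta_{j+1}^2=y_j+O((y_j+\om)^{4/5})$. Writing $\langle u\rangle=\max(u,b/2)$, we obtain
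\begin{equation}\label{efast}
\ln\langle\theta_{j+1}\rangle=\ln\langle\ph(\theta_j)\rangle+O\big((y_j+\om)^{-1/5}\big).
\end{equation}
As $\ph(\theta_j)\le(1-\eta)\theta_j$, this implies $\theta_{j+1}\le(1-\eta/2)\theta_j$.

So until the first exception, the $y_j$ decrease geometrically, and all but the last are at least $\om/4$. The probability of any exception is therefore $O(\om^{-3/5}/\eta)$. If there is none, the errors in (\ref{efast}) sum to $O(\om^{-1/5}/\eta)\le\eta/4$.

Since $\ph(u)$ is nondecreasing and $\ph(u)/u$ is nonincreasing, $\ln\langle\ph(u)\rangle$ is a 1-Lipschitz function of $\ln u$. Hence $|\ln\langle\theta_j\rangle-\ln\langle u_j\rangle|\le\eta/4$ for $j\le\min(h(b),\hat h(b))$. When one of the two sequences drops to $b$ or below, the other follows within one round. Thus $|\hat h(b)-h(b)|\le1$, and we are done if $b=a$.

\medskip\noindent{\em Rounds starting in $(a,b]$.} Suppose that $b>a$. Then $\ph(b)=(1-\eta)b$, so (\ref{efast}) gives $\theta_{\hat h(b)}=(1+O(\eta))b$.

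If $a<\theta_j\le b$ then $X_j=O(\eta A_j)$. So $\theta_{j+1}=(1+O(\eta))\theta_j$, by (\ref{eround}) and Lemma \ref{lconc}(b). In particular, if there is such a $j$, the last one has $\theta_j=(1+O(\eta))a$. For every other such $j$ we have $\theta_{j+1}>a$, and so $X_{j+1}=(1+O(\eta))X_j$ by (\ref{elip}). Put $v_j=\sqrt{A_j/\ell}=(1+O(\eta))\theta_j$. Then (\ref{eround}) and (\ref{elip}) give
\[\int_{v_{j+1}}^{v_j}\frac{du}{\psi(u)}=\int_{v_{j+1}}^{v_j}\frac{\ell u\,du}{g(u)}=(1+O(\eta))\frac{A_j-A_{j+1}}{2X_j}=1+O(\eta).\]
We sum this over $j$. Moving an endpoint of the total integral by a factor $1+O(\eta)$ changes it by $O(\eta/q(a))$. By (\ref{eZ}) and Lemma \ref{lobs}(b), $1/q(a)\le1/(\kappa\psi'(a))=O(h(a))$. Therefore
\[\hat h(a)-\hat h(b)=(1+O(\eta))\int_a^b\frac{du}{\psi(u)}+O(\eta h(a))+\iota,\qquad0\le\iota\le1.\]
The same formula holds for $h(a)-h(b)$, because (\ref{elip}) gives $\int_{u_{j+1}}^{u_j}du/\psi(u)=1+O(\eta)$ when $a<u_j\le b$. Comparing the two completes the proof.
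\end{proof}

\section{Proof of Theorem \ref{t1}}

Theorem \ref{t2}, which is proved in Section \ref{st2}, covers the sequences with $K\ge K_0$. So here we assume that $K\le K_0$. This includes all sequences with $Q\le0$. We will strip the graph until about $\om$ leaves remain, at which point the rest of it has only $O(\om W)$ edges.

Take $\om\ge\max(K_0,1)$ large in terms of $\e$, and define $a>\rho$ by $g(a)=\om$. For $n$ large, $\sigma\le a\le1-c_0$. By Lemmas \ref{lthin} and \ref{lobs}(a), $f(a)\le\max(8K,2\om)$. So $2\om\le Z(a)\le10\om$. By (\ref{eZ}),
\[\ell a^2\le10\om W,\qquad\psi'(a)\le\frac{10\om}{\ell\sigma^2}=\frac{10\om\psi(\sigma)}{\sigma}\le\frac{10\om}W.\]
On $[\sigma,a]$ we have $g'\ge\ell\sigma\psi'(\sigma)$, so $a-\sigma\le\om W\psi(\sigma)$. Each iteration of $\ph$ in this interval moves at least $\psi(\sigma)$. Together with Lemma \ref{lobs}(b,c), this gives
\begin{equation}\label{ebdd}
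h(a)\le T\le h(a)+O(\om W),\qquad W=O(\om h(a)).
\end{equation}

Apply Lemma \ref{lrounds} with $\kappa=\frac1{10}$ and $\d=\min(\e,1)/4$, and write $\hat h=\hat h(a)$. By (\ref{eup}) and Lemma \ref{lconc}(b),
\[\diam(G)\le2\hat h+A(a)/2\le2\hat h+O(\om W).\]

For the lower bound, consider the remaining graph after round $\hat h-1$. Its threshold exceeds $a$, so it has $X\ge c\om$ light copies, and $F\le2Z=O(X)$. Following the paths through vertices of degree two pairs up these $X+F$ copies, and by symmetry this pairing is uniform. By Proposition \ref{ppair}, with probability $1-O(1/\om)$ two light copies are joined by such a path. Both have depth $\hat h-1$, so $\diam(G)\ge2\hat h-1$.

Thus with probability at least $1-\e$,
\[2\hat h-1\le\diam(G)\le2\hat h+O(\om W)\qquad\mbox{and}\qquad|\hat h-h(a)|\le\d h(a)+2.\]
With (\ref{ebdd}) and $W\ge1$, this proves (a). The upper bound in (b) follows because $W=O(T)$. For the lower bound in (b), note that $\diam(G)\ge1$, so $\diam(G)\ge ch(a)$, while $T=O(\om^2h(a))$ by (\ref{ebdd}).
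\proofend

\section{Distances near the 2-core}\label{sball}

In this section and the next, $K\to\infty$ and $\d>0$ is a small constant. Implicit constants in $O(\cdot)$ do not depend on $\d$, and all estimates are for $K$ sufficiently large in terms of $\d$. Set
\[\gamma:=-\ln(1-\beta),\qquad\La:=\frac{\ln K}\gamma,\qquad M:=K^{1/2+\d},\qquad z:=(\ln K)^2.\]
By Lemma \ref{lobs}(c), $\gamma\asymp\beta\asymp1/W$. So $W=o(\La)$ and $T_2=O(\La)$. Since $\beta\le1-c$, we also have $1-\beta(1+O(\d))=e^{-\gamma(1+O(\d))}$. We omit roundings of numbers of rounds and generations, as $\La\to\infty$.

We first check that $T_2$ is stable under small perturbations.

\begin{lemma}\label{liter}
Let $K^{-1/2}\le x_0\le K^{-1/2+3\d}$ and $K^{-\d}\le x'\le\frac12$. Let $x_{i+1}=x_i+b\chi(x_i)$, where $b=1+O(\d)$. Then the first $i$ with $x_i\ge x'$ is $T_2+O(\d\La)$.
\end{lemma}

\begin{proof}
On $(0,\frac12]$, the function $\Gamma(x)=\ln(1+\chi(x)/x)$ is nonincreasing and lies between $c\beta$ and $C$. The increment $s_i=\ln(x_{i+1}/x_i)$ equals $(1+O(\d))\Gamma(x_i)$. As long as $x_{i+1}\le\frac12$,
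\[0\le\int_{x_i}^{x_{i+1}}\frac{dx}{x\Gamma(x)}-\frac{s_i}{\Gamma(x_i)}\le C\left(\frac1{\Gamma(x_{i+1})}-\frac1{\Gamma(x_i)}\right).\]
The right side telescopes to $O(W)$, and the last, partial, step contributes $O(W)$. So the number of steps is
\[(1+O(\d))\int_{x_0}^{x'}\frac{dx}{x\Gamma(x)}+O(W)=\int_{K^{-1/2}}^{1/2}\frac{dx}{x\Gamma(x)}+O(\d\La).\]
By definition, $T_2$ is the case $b=1$, $x_0=K^{-1/2}$, $x'=\frac12$.
\end{proof}

Consider a degree sequence $(k_v)$ with total degree $A$, whose branch vertices have total degree $F$. We call it {\em typical} if
\[A=(1+O(\d))K/\beta,\qquad F=(1+O(\d))K,\]
\[\sum_vw_x(k_v)=(1+O(\d))A\chi(x)\quad\mbox{for all }K^{-1/2}\le x\le\tfrac12.\]
The rest of this section concerns a uniform configuration with a typical degree sequence.

We {\em explore} it from a vertex $r$ as follows. At first only $r$ is {\em discovered}. An unpaired copy of a discovered vertex is {\em open}, and $Y$ denotes the number of open copies. A {\em generation} takes the copies that are open at its start, which we call {\em old}, and exposes their partners one at a time in a fixed order. The vertices of these partners become discovered. Copies that become open during the generation are {\em new}. A step is a {\em collision} if the partner was already open. A vertex discovered in generation $j$ is within distance $j$ of $r$. Each of our explorations lasts $O(\La)$ generations and stops if $Y\ge M$. So it exposes $O(M\La)=o(A)$ pairs.

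Given $\frac12\ge x_0\ge x_1\ge\cdots>0$, define during generation $j$
\[\Phi:=(1-x_{j-1})^{\#\rm old}(1-x_j)^{\#\rm new}.\]
A step multiplies $\Phi$ by $J/(1-x_{j-1})$ for a random factor $J$. We have $J=(1-x_j)^{k-1}$ if the partner lies on an undiscovered vertex of degree $k$, and $1\le J\le1/(1-x_{j-1})$ for a collision. Let $A'=(1-o(1))A$ be the number of possible partners. Then, conditional on the past,
\begin{equation}\label{eJ}
\Ex J=1-x_j-\frac1{A'}\sum_{v\ \rm undiscovered}w_{x_j}(k_v)+{\cal E},
\end{equation}
where ${\cal E}\ge0$. If there are no vertices of degree one, then ${\cal E}=O(x_{j-1}M/A)$.

\subsection{Balls grow quickly}

In this subsection we assume that no vertex has degree one. We modify the exploration slightly: at the first moment that $Y\ge z$, the current generation ends and a new one begins. Let $\esc(r)$ be the generation in which $Y$ reaches $M$. It is 0 if $k_r\ge M$, and $\infty$ if $Y$ never reaches $M$.

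\begin{lemma}\label{lgrow}
There is a constant $C_1$ such that, for every vertex $r$ and $0\le s\le\La$,
\[\Pr[\mbox{the component of $r$ is not a cycle, and }\esc(r)>T_2+s+C_1\d\La]\le K^{-\d}\big(e^{-2\gamma s}+K^{-1}\big).\]
\end{lemma}

\begin{proof}
Each step is a collision with probability at most $2M/A$. So the probability of $M$ collisions is at most $(CM\La/A)^M\le K^{-3}$, and we abandon the exploration if this occurs. Discovering a branch vertex of degree $k$ raises $Y$ by $k-2\ge k/3$, and only collisions lower $Y$. So until we stop, the discovered branch vertices have total degree at most $9M$. Hence each step discovers a branch vertex with probability at least $\beta'$, for some $\beta'=(1-O(\d))\beta$.

\medskip\noindent{\em Reaching $z$.} Let $p=4\ln(1/\d)$ and $\mu=1-\beta'+\beta'\d=e^{-\gamma(1+O(\d))}$. Consider a generation that starts with $Y=y<z$, has no collision, and keeps $Y$ below $z$. If it discovers $I$ branch vertices then it ends with $Y'\ge y+I$, and so $(Y'/y)^{-p}\le e^{-pI/2y}$. The expectation of $(Y'/y)^{-p}$ on this event is therefore at most
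\[\big(1-\beta'+\beta'e^{-p/2y}\big)^y.\]
This is at most $\mu$ if $y=1$. By Jensen's inequality it is at most $\mu^2$ if $y\ge2$. So the probability of $t$ such generations in a row is at most $z^p\mu^t$ if we start with $Y\ge1$, and at most $z^p\mu^{2t}$ if we start with $Y\ge2$.

Let $s'=s+C\d\La$ with $C$ large. Suppose that the component of $r$ is not a cycle, and that $Y$ stays below $z$ for $s'$ generations. Each of them contains a collision with conditional probability at most $2z^2/A$, and $2z^2s'/A=K^{-1+o(1)}$. There are three cases.
\begin{itemize}
\item There is no collision. As $k_r\ge2$, this has probability at most $z^p\mu^{2s'}\le K^{-2\d}e^{-2\gamma s}$.
\item There is exactly one collision. It cannot bring $Y$ to 0, since then the component would be a cycle. Summing over the generation in which it occurs, the probability is at most $s'(2z^2/A)z^{2p}\mu^{s'-1}\le K^{-1-2\d}$.
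\item There are at least two collisions. This has probability at most $K^{-2+o(1)}$.
\end{itemize}

\noindent{\em From $z$ to $M$.} Let $x^*=K^{-1/2+2\d}$. Define $\chi^-(x)=\beta x/2$ for $x<x^*$, and $\chi^-(x)=(1-C\d)\chi(x)$ for $x\ge x^*$, with $C$ large. Let $y_0=1/M$ and $y_{i+1}=\min(y_i+\chi^-(y_i),\frac12)$. Let $t$ be the first index with $y_t=\frac12$. By Lemma \ref{liter}, $t\le T_2+O(\d\La)$. Renumber the generations from the moment that $Y\ge z$, and define $\Phi$ using $x_j=y_{t-j}$.

We claim that $\Phi$ is a supermartingale. Since $x_{j-1}=O(x_j)$, in (\ref{eJ}) we have ${\cal E}=o(\beta x_j)$. If $x_j<x^*$, the sum in (\ref{eJ}) is at least $(F-9M)x_j(1-x_j)$. If $x_j\ge x^*$, then since $w_x(k)\le k$, it is at least $\sum_vw_{x_j}(k_v)-9M$. Here $9M=o(Kx_j)=o(A\chi(x_j))$. In both cases $\Ex J\le1-x_j-\chi^-(x_j)\le1-x_{j-1}$, which proves the claim.

Initially $\Phi\le2^{-z}$. If we complete $t$ generations without reaching $M$, or if $Y$ falls to 0, then $\Phi\ge(1-1/M)^M\ge\frac14$. This has probability at most $4\cdot2^{-z}\le K^{-3}$. Adding the failure probabilities proves the lemma.
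\end{proof}

\begin{lemma}\label{lmeet}
For any two vertices $r,r'$, the probability that $\esc(r),\esc(r')\le T_2+2\La$ and that the distance from $r$ to $r'$ exceeds $\esc(r)+\esc(r')+\lceil1/\beta\rceil$ is at most $\exp(-cK^{2\d})$.
\end{lemma}

\begin{proof}
Expose both explorations. We may assume that they share no vertex and that each ends with at least $M$ open copies. The rest of the pairing is uniform. Let $m=\lceil1/(8\beta)\rceil$. Take an open copy on the side of $r$, and follow its path through untouched vertices of degree two for at most $m$ steps. We do this $\lfloor M/2\rfloor$ times, which is possible since each path uses at most two of those open copies.

Throughout, $(1-o(1))A$ copies are unpaired, and at most $F+O(M)$ of them are not on untouched vertices of degree two. So each step ends the path with probability at most $4\beta$. Until we succeed, each step also hits an open copy on the side of $r'$ with probability at least $M/A$. Hence each path succeeds with conditional probability at least $mM/(2A)\ge cM/K$. They all fail with probability at most $\exp(-cM^2/K)$.
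\end{proof}

\subsection{Balls do not grow too quickly}

Now we allow vertices of degree one, and use the unmodified exploration.

\begin{lemma}\label{lfar}
Let $r,r'$ be two vertices of degree one. W.h.p.\ there is no path between them of length less than $2T_2-O(\d\La)$.
\end{lemma}

\begin{proof}
Let $M'=K^{1/2-\d}$, $y_0=1/M'$ and $y_{i+1}=y_i+(1+C\d)\chi(y_i)$, with $C$ large. Let $t$ be the last index with $y_t<K^{-\d}$. By Lemma \ref{liter}, $t=T_2+O(\d\La)$.

Explore from $r$ for $t$ generations, stopping if $Y\ge M'$. Define $\Phi$ using $x_j=y_{t-j}$. By (\ref{eJ}), $\Ex J\ge1-x_{j-1}$. So $1-\Phi$ is a nonnegative supermartingale, and it starts at $x_0<K^{-\d}$. If $Y\ge M'$ then $\Phi\le1/e$. Thus $Y$ reaches $M'$ with probability at most $2K^{-\d}$. The same holds for $r'$.

Expose the exploration from $r$ first. It discovers $r'$ with probability $O(M't/A)=o(1)$. If it does not, then the exploration from $r'$ can enter the ball of radius $t$ around $r$ only through one of its fewer than $M'$ open copies. This has probability $O(M'^2t/A)=O(K^{-2\d}\ln K)$. So w.h.p.\ the two balls of radius $t$ are disjoint.
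\end{proof}

\section{Proof of Theorem \ref{t2}}\label{st2}

We keep the conventions of Section \ref{sball}. Let $a=(1+\d)\rho$. For $(1-\d)\rho\le u\le a$, Lemma \ref{lthin} and (\ref{eid}) give
\begin{equation}\label{enear}
f(u)=(1+O(\d))K,\quad g(u)=(1+O(\d))K\,\frac{u-\rho}\rho,\quad\psi'(u)=(1+O(\d))\beta.
\end{equation}
So in $[\rho,a]$, each iteration of $\ph$ multiplies $u-\rho$ by $e^{-\gamma(1+O(\d))}$. Moreover, $u_{h(a)}-\rho\asymp\d\rho$ and $\sigma-\rho\asymp\rho/K$. Hence
\begin{equation}\label{eT1}
T_1=h(a)+(1+O(\d))\La.
\end{equation}
Apply Lemma \ref{lrounds} with $\kappa=\d/2$ and $\om=\sqrt K$. W.h.p.\ its conclusions hold, and $\hat h:=\hat h(a)$ satisfies $|\hat h-h(a)|\le\d h(a)+2$. It therefore suffices to show that w.h.p.\ there is a unique component with more than one cycle, and that both diameters in the theorem equal
\begin{equation}\label{egoal}
2(\hat h+\La+T_2)+O(\d\La).
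\end{equation}

\subsection{The end of the stripping process}

By Lemma \ref{lconc}(c) and (\ref{enear}), we have $(1-\d)\rho\le\ue<a$ and $X(a)\asymp\d K$. For $\ue\le u\le a$, the values $A(u)$ and $F(u)$ are as required for a typical sequence.

W.h.p.\ the third requirement also holds for all these $u$. Indeed, at $u=(1\pm\d)\rho$, Lemma \ref{lthin} gives $\Ex S_x(u)=(1+O(\d))\ell\rho^2\chi(x)$, and this is at least $c\sqrt K$ for $x\ge K^{-1/2}$. Apply Chebyshev's inequality at these two values of $u$, for $x$ in a geometric grid of ratio $1+\d$. The grid has $O(\d^{-1}\ln K)$ points. Now use that $S_x(u)$ is monotone in $u$, and that $w_x(k)$ changes by a factor $1+O(\d)$ between neighbouring grid points.

So w.h.p.\ every remaining graph with threshold at most $a$ is typical and has $X=O(\d K)$. In the following calculations we halt the process if this ever fails.

Consider the first step that ends at a threshold at most $a$. The light copies present after it form {\em wave} 0. A light copy created by selecting a member of wave $t$ belongs to wave $t+1$. Waves are processed in order, and the members of wave $t$ have depth $\hat h+t-1$ or $\hat h+t$. Let $X^{(t)}$ be the number of light copies when wave $t$ starts to be processed. Then $c\d K\le X^{(0)}\le K$.

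Each step creates a light copy with probability $1-(F+X-1)/(A-1)$. It lowers $X$ by an amount whose mean is $(F+2X-2)/(A-1)$ and whose second moment is $O(\beta)$. Both fractions equal $(1+O(\d))\beta$. Set $\mu_\pm=1-(1\mp C\d)\beta$, with $C$ large. Processing wave $t$ takes at most $X^{(t)}$ steps, so
\begin{equation}\label{ewave}
\Ex X^{(t)}\le K\mu_+^t,\qquad X^{(t+1)}\ge\mu_-X^{(t)}-\xi_t.
\end{equation}
Here the $\xi_t$ are martingale differences with $\Ex\xi_t^2=O(\beta K\mu_+^t)$. The first bound shows that w.h.p.\ the process ends within $(1+O(\d))\La$ waves. The second gives
\[\mu_-^{-t}X^{(t)}\ge X^{(0)}-\sum_{j<t}\mu_-^{-j-1}\xi_j,\]
and the sum has variance $O(K(\mu_+/\mu_-^2)^t)$. Let $t^*=(1-C_2\d)\La$, with $C_2$ large. At $t=t^*$ this variance is $o(K^2)$, and $K\mu_-^{t^*}\to\infty$. Also $K\mu_+^{t^*}=K^{O(\d)}$. So w.h.p.
\begin{equation}\label{etstar}
2\le X^{(t^*)}\le K^{1/3}.
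\end{equation}

\subsection{The upper bound}

Condition on the whole stripping process. The 2-core is then a uniform configuration with a typical degree sequence and no vertices of degree one. All hanging trees have height at most $\hat h+(1+O(\d))\La$, and all tree components have diameter at most twice this bound.

Let $\mu=(A-F)/(A-1)=e^{-\gamma(1+O(\d))}$. A path that starts at a given copy of a branch vertex continues through $j$ vertices of degree two with probability at most $\mu^j$. So w.h.p.\ all these paths have length at most $(1+O(\d))\La$. Similarly, the expected number of components of the 2-core that are cycles of length $j$ is at most $\mu^j/j$. So w.h.p.\ all such cycles are shorter than $\d\La$. Thus the tree components and the unicyclic components of $G$ have diameter at most $2(\hat h+\La)+O(\d\La)$.

Call a vertex of the 2-core {\em tall} if its hanging tree has height greater than $\hat h$. Let ${\cal R}$ consist of the branch vertices and the tall vertices. Each light copy creates at most one other. So at most $X^{(t)}$ vertices of the 2-core carry a tree of height greater than $\hat h+t$. In particular, $|{\cal R}|=O(K)$.

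We claim that w.h.p.\ every vertex $v$ of every other component of $G$ has some $r\in{\cal R}$ with $\esc(r)\le T_2+2\La$ and
\begin{equation}\label{eecc}
{\rm dist}(v,r)+\esc(r)\le\hat h+\La+T_2+O(\d\La).
\end{equation}

Suppose first that $v$ lies in the tree of a vertex that is not tall. Then $v$ is within distance $\hat h+(\frac12+O(\d))\La$ of a branch vertex $r$. By Lemma \ref{lgrow} with $s=\La/2$ and a union bound, w.h.p.\ every branch vertex has $\esc(r)\le T_2+(\frac12+O(\d))\La$. This gives (\ref{eecc}).

Otherwise $v$ lies in the tree of a tall vertex $r$. Group the tall vertices by height. The $i$th group has heights in $(\hat h+t_i,\hat h+t_{i+1}]$, where $t_i=i\d\La$, and there are $O(1/\d)$ groups. For the $i$th group, apply Lemma \ref{lgrow} with
\[s_i=\tfrac12\max(\La-t_i,0)+C\d\La.\]
This group has at most $X^{(t_i)}\le K$ members. By (\ref{ewave}), if $C$ is large then the expected number of them for which the event in Lemma \ref{lgrow} occurs is at most
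\[K^{-\d}\big(K\mu_+^{t_i}e^{-2\gamma s_i}+1\big)\le2K^{-\d}.\]
Since $t_{i+1}+s_i\le(1+O(\d))\La$, this proves the claim.

Now apply Lemma \ref{lmeet} to all $O(K^2)$ pairs in ${\cal R}$. Together with (\ref{eecc}), it shows that w.h.p.\ all the branch vertices lie in a single component ${\cal C}$, and that $\diam({\cal C})$ is at most (\ref{egoal}). This is the only component with more than one cycle.

\subsection{The lower bound}

Stop when wave $t^*$ is about to be processed. By (\ref{etstar}) we can choose two light copies, on vertices $r$ and $r'$. Both have depth at least $\hat h+t^*-1$. By Lemma \ref{lfar}, w.h.p.\ their distance in the remaining graph is at least $2T_2-O(\d\La)$.

It remains to show that both lie in ${\cal C}$. By (\ref{ewave}) and (\ref{etstar}), the expected number of later steps that pair two light copies is
\[O\Big(K^{2/3}\sum_{j\ge0}\mu_+^j\,\big/\,A\Big)=O(K^{-1/3}).\]
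So w.h.p.\ neither $r$ nor $r'$ lies in a tree component. Each of them then hangs from a vertex of the 2-core, and that vertex is determined by the stripping process. A given vertex of degree two lies in a cycle component of the 2-core with probability $1/(F+1)=o(1)$. This is because the path leaving one of its copies is equally likely to end at its other copy or at any given copy of a branch vertex. Hence w.h.p.\ $r,r'\in{\cal C}$, and
\[\diam({\cal C})\ge2(\hat h+t^*-1)+2T_2-O(\d\La).\]
This establishes (\ref{egoal}). Since $\La=O(T)$ by (\ref{eT1}), and $\d$ was arbitrary, the theorem follows.
\proofend

\section{Proofs of Corollaries \ref{c1} and \ref{c2}}

Let $\psi_0(u)=\psi(u)+Qu$. Then $\psi_0(0)=\psi_0'(0)=0$, and
\[\psi_0''(u)=\frac1\ell\sum_{v:\,d_v\ge3}(d_v)_3(1-u)^{d_v-3},\qquad\psi_0''(0)=R+Q.\]
So $\psi_0(u)/u$ is nondecreasing and $\psi_0(u)/u^2$ is nonincreasing. Since $R\ge n_1/\ell\ge\z^2$, we have $\psi_0(u)=O(Ru^2)$. We will often use the fact that, for $\rho<u<v$, iterating $\ph$ from $v$ down to $u$ takes at most $1+\int_u^vds/\psi(s)$ steps. In this section, implicit constants may depend on those in the hypotheses.

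\begin{lemma}\label{lwin}
Let $u_*\to0$ and $w=1/(\ell u_*^2)$. Suppose that $|Q|=O(w)$, that $\psi_0(u_*)\asymp wu_*$, and that $\int_{u_*}^1du/\psi_0(u)=O(1/w)$. Suppose also that $\liminf_n\psi_0(Bu_*)/(Bu_*w)\to\infty$ as $B\to\infty$. Then $T\asymp1/w$.
\end{lemma}

\begin{proof}
For a large constant $B$ we have $\psi\ge\psi_0/2$ on $[Bu_*,1]$, and $g(u_*/B)<1<g(Bu_*)$. So $\sigma\asymp u_*$. Next,
\[\frac1{\ell\sigma^2}=\frac{\psi(\sigma)}\sigma\le\psi'(\sigma)\le|Q|+\frac{\psi_0(2\sigma)}\sigma=O(w).\]
Hence $W\asymp1/w$, and $K\le\ell\sigma^2\psi'(\sigma)=O(1)$. By Lemma \ref{lobs}, $T\ge cW$ and $T_2=O(W)$. Finally, $T_1\le2+\int_{Bu_*}^12\,du/\psi_0(u)+Bu_*/\psi(\sigma)=O(1/w)$.
\end{proof}

\noindent{\bf Proof of Corollary \ref{c1}(a).} Suppose that $Q<0$. Then $\psi'\ge|Q|$, so $W\le1/|Q|$ and $\sigma\le(\ell|Q|)^{-1/2}$. For $u\le c|Q|/R$ we have $\ph(u)\ge(1-\frac32|Q|)u$. The ratio of $c|Q|/R$ to $\sigma$ is at least $c\lambda^{3/2}$. So $T_1\ge c|Q|^{-1}\ln\lambda$. Thus $W=o(T)$, and Theorem \ref{t1}(a) applies.

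Suppose that $Q>0$. Then $Q\rho=\psi_0(\rho)=O(R\rho^2)$, so $\rho\ge cQ/R$. Hence $\sum_{d_v\ge3}(d_v\rho)^3\ge\ell R\rho^3\ge c\lambda^3$. Therefore
\[K=\Ex F(\rho)\ge c\sum_{d_v\ge3}\min\big(d_v\rho,(d_v\rho)^3\big)\ge c\lambda\to\infty,\]
and Theorem \ref{t2} applies.
\proofend

\noindent{\bf Proof of Corollary \ref{c1}(b).} Let $L=n^{1/3}R^{-2/3}$ and $u_*=(nR)^{-1/3}$. Then $w\asymp1/L$ and $u_*\le1/(\D\ln n)$. Since $R=O(\D)$, the bound on $\D$ gives $L\ge c\ln n$, and so $Q\to0$. Thus $\psi_0(u)\asymp Ru^2$ for $u\le1/\D$, and $\psi_0(u)\ge cRu/\D$ for larger $u$. Consequently
\[\int_{u_*}^1\frac{du}{\psi_0(u)}=O\left(\frac1{Ru_*}+\frac{\D\ln\D}R\right)=O(L).\]
Lemma \ref{lwin} and Theorem \ref{t1}(b) give $\diam(G)=\Theta_p(L)$.

It remains to bound $\diam(\cm)$ from below. We use Theorem 1.1(a) of \cite{hm}. It states that if $n_0=0$, $n_2\le(1-\z)n$, $|Q|\le\z/2$, $\lambda=O(1)$ and $\D\le n^{1/3}R^{1/3}/\ln n$, then for every $\e>0$ there is $b>0$ such that $\Pr[|\cm|\le bn^{2/3}R^{-1/3}]\le\e$ for large $n$. Note that $n^{2/3}R^{-1/3}=\sqrt{nL}$.

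In the configuration model, the expected number of directed paths of length $j\le L$ is at most
\[\frac{\ell^2\big(\ell(1+Q)\big)^{j-1}}{(\ell-1)(\ell-3)\cdots(\ell-2j+1)}=O(n).\]
So for $\eta\le1$, the expected number of pairs of distinct vertices within distance $\eta L$ is $O(\eta nL)$. A component with $b\sqrt{nL}$ vertices and diameter at most $\eta L$ provides at least $b^2nL/3$ such pairs. Hence $\Pr[\diam(\cm)\le\eta L]\le\e+O(\eta/b^2)$.
\proofend

\noindent{\bf Proof of Corollary \ref{c2}.} Let $u_*=n^{-1/(\tau-1)}$, so that $w\asymp n^{-1/\alpha}$. There are numbers $c_n\asymp1$ such that
\begin{equation}\label{epow}
\psi_0(u)\asymp u^{\tau-2}\ \mbox{ for }u_*\le u\le1,\qquad\psi_0(u)\sim c_nu^{\tau-2}\ \mbox{ for }u_*\ll u\ll1.
\end{equation}
For $\tau=4$ the second statement follows from uniform integrability, with $c_n=(R+Q)/2$. For $\tau<4$ it follows from summation by parts and dominated convergence, because $\int_0^\infty y^{1-\tau}\,d[y(e^{-y}-1+y)]$ is finite. The first statement follows from the second and the monotonicity of $\psi_0(u)/u$ and $\psi_0(u)/u^2$. Part (a) is now immediate from Lemma \ref{lwin} and Theorem \ref{t1}(b).

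For (b) and (c), let $u_Q=|Q|^{1/(\tau-3)}$, so that $u_*\ll u_Q\ll1$. By (\ref{epow}), $\int_{u_Q}^1du/\psi_0(u)=O(1/|Q|)$, and $\psi_0(u)=o(|Q|u)$ when $u=o(u_Q)$.

If $Q<0$, it follows that $\sigma\sim(\ell|Q|)^{-1/2}$ and
\[T=T_1\sim\frac{\ln(u_Q/\sigma)}{|Q|}\sim\frac{\ln(|Q|^\alpha n)}{2|Q|}.\]
Since $W\le1/|Q|$, Theorem \ref{t1}(a) gives (b).

If $Q>0$, then $c_n\rho^{\tau-3}\sim Q$. By (\ref{epow}) and convexity, $\psi_0'(\rho)\sim(\tau-2)Q$. So $\beta\sim(\tau-3)Q$ and $K\asymp Q^\alpha n$. We have $\psi(u)\ge\beta(u-\rho)$ for $u\ge\rho$, and $\psi\ge\psi_0/2$ above a constant multiple of $\rho$. So $h((1+\d)\rho)=O(1/Q)$ for each fixed $\d$. Hence (\ref{eT1}) gives
\[T_1\sim\frac{\ln K}{(\tau-3)Q}.\]
Also $\ph(u)/u=1+(1+o(1))Q$ for $u=o(\rho)$, which gives $T_2\sim(\ln K)/(2Q)$. Since $\frac2{\tau-3}+1=\alpha$, Theorem \ref{t2} gives (c).
\proofend

\begin{thebibliography}{99}
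\bibitem{abg} L. Addario-Berry, N. Broutin and C. Goldschmidt. {\em The continuum limit of critical random graphs.} Probab. Theory Related Fields {\bf 152} (2012), 367--406.
\bibitem{ary} L. Addario-Berry, B. Reed and C. Yap. {\em Diameters and mixing times for giant components of random graphs with given degrees.} arXiv:2605.16511 (2026).
\bibitem{bdhs} S. Bhamidi, S. Dhara, R. van der Hofstad and S. Sen. {\em Global lower mass-bound for critical configuration models in the heavy-tailed regime.} Electron. J. Probab. {\bf 27} (2022).
\bibitem{bs} S. Bhamidi and S. Sen. {\em Geometry of the vacant set left by random walk on random graphs, Wright's constants, and critical random graphs with prescribed degrees.} Random Structures Algorithms {\bf 56} (2020), 676--721.
\bibitem{br} A. Blanc-Renaudie. {\em Limit of connected multigraph with fixed degree sequence.} arXiv:2112.07725 (2021).
\bibitem{bb} B. Bollob\'as. {\em A probabilistic proof of an asymptotic formula for the number of labelled regular graphs.} European J. Combin. {\bf 1} (1980), 311--316.
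\bibitem{bv} B. Bollob\'as and W. Fernandez de la Vega. {\em The diameter of random regular graphs.} Combinatorica {\bf 2} (1982), 125--134.
\bibitem{bdw} N. Broutin, T. Duquesne and M. Wang. {\em Limits of multiplicative inhomogeneous random graphs and L\'evy trees: limit theorems.} Probab. Theory Related Fields {\bf 181} (2021), 865--973.
\bibitem{cg} G. Conchon-Kerjan and C. Goldschmidt. {\em The stable graph: the metric space scaling limit of a critical random graph with i.i.d.\ power-law degrees.} Ann. Probab. {\bf 51} (2023), 1--69.
\bibitem{cp} M. Coulson and G. Perarnau. {\em Largest component of subcritical random graphs with given degree sequence.} arXiv:2111.11780 (2021).
\bibitem{dklp} J. Ding, J. H. Kim, E. Lubetzky and Y. Peres. {\em Diameters in supercritical random graphs via first passage percolation.} Combin. Probab. Comput. {\bf 19} (2010), 729--751.
\bibitem{fr} D. Fernholz and V. Ramachandran. {\em The diameter of sparse random graphs.} Random Structures Algorithms {\bf 31} (2007), 482--516.
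\bibitem{gm} P. Gao and M. Molloy. {\em The stripping process can be slow: Part I.} Random Structures Algorithms {\bf 53} (2018), 76--139.
\bibitem{hm} H. Hatami and M. Molloy. {\em The scaling window for a random graph with a given degree sequence.} Random Structures Algorithms {\bf 41} (2012), 99--123; arXiv:0907.4211.
\bibitem{hjl} R. van der Hofstad, S. Janson and M. Luczak. {\em Component structure of the configuration model: barely supercritical case.} Random Structures Algorithms {\bf 55} (2019), 3--55.
\bibitem{sj} S. Janson. {\em The probability that a random multigraph is simple.} Combin. Probab. Comput. {\bf 18} (2009), 205--225.
\bibitem{jl} S. Janson and M. Luczak. {\em A simple solution to the $k$-core problem.} Random Structures Algorithms {\bf 30} (2007), 50--62.
\bibitem{jprr} F. Joos, G. Perarnau, D. Rautenbach and B. Reed. {\em How to determine if a random graph with a fixed degree sequence has a giant component.} Probab. Theory Related Fields {\bf 170} (2018), 263--310.
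\bibitem{tl} T. {\L}uczak. {\em Random trees and random graphs.} Random Structures Algorithms {\bf 13} (1998), 485--500.
\bibitem{mr} M. Molloy and B. Reed. {\em A critical point for random graphs with a given degree sequence.} Random Structures Algorithms {\bf 6} (1995), 161--180.
\bibitem{np} A. Nachmias and Y. Peres. {\em Critical random graphs: diameter and mixing time.} Ann. Probab. {\bf 36} (2008), 1267--1286.
\bibitem{or} O. Riordan. {\em The phase transition in the configuration model.} Combin. Probab. Comput. {\bf 21} (2012), 265--299.
\bibitem{rw} O. Riordan and N. Wormald. {\em The diameter of sparse random graphs.} Combin. Probab. Comput. {\bf 19} (2010), 835--926.
\end{thebibliography}
\end{document}
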